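\documentclass[onecolumn,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Uniform Dynamical Localization and Its Bessel Waveform in a Phase-Modulated Standing Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical localization is proved for atoms in a standing light wave of depth $\kappa$ whose phase is modulated with amplitude $\lambda$. For every Diophantine value of the effective Planck constant and almost every initial momentum, the momentum distribution stays exponentially localized for all times. The localization length is bounded \textit{uniformly in} $\lambda$ as long as $\kappa/\sqrt{\lambda}$ is bounded. The bound on this ratio is arbitrary, so the strongly chaotic regime is included. It is also proved that, at fixed $\kappa$ and large $\lambda$, the long-time gain in kinetic energy of an atomic cloud is an explicit linear combination of $|J_0(\lambda)|$ and $|J_1(\lambda)|$ to leading order. Localization survives at the zeros of these Bessel functions, even for parameters along which the classical momentum width is unbounded.
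\end{abstract}

\maketitle

Quantum interference can halt the chaotic spreading in momentum of a periodically driven system. This effect, dynamical localization (DL), was found in the kicked rotor [1] and related to Anderson localization in Ref.~[2]. Graham, Schlautmann, and Zoller [3] predicted it for atoms in a phase-modulated standing wave. Their heuristic argument treats each passage of the wave's velocity through that of the atom as a kick. It gives a localization length governed by $\kappa/\sqrt\lambda$, although the chaotic sea extends to momenta of order $\lambda$. Experiments [4] and simulations [5] then revealed a momentum width that oscillates with $\lambda$, with dips near zeros of Bessel functions, and it was debated whether the observed suppression is DL at all [6]. Chac\'on [7] correlated the oscillations with an estimate of the width of a separatrix layer. He associated the zeros of $J_0$ and $J_1$ with the disappearance of DL and proposed kicked-rotor descriptions at those zeros. Similar numerical correlations have since been reported for other drivings [8].

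Rigorous work has dealt with other models or with weaker bounds. Bourgain proved localization for the weakly kicked rotor [9]. Shi and Wen [10] recently proved Anderson localization at all couplings for the nearest-neighbor version of the lattice model of Ref.~[2], and Ref.~[11] treats bounded monotone skew-shift potentials. For smooth driving, Wang [12] obtained logarithmic growth bounds in general, and boundedness for a particular weak potential. However, none of these results shows that the modulated wave localizes atoms on a scale independent of the size of the chaotic sea. Nor do they give the shape of the oscillations. In this Letter both questions are answered for the exact Hamiltonian and for infinite time.

\medskip
\textit{Model and results.}---In scaled units the Hamiltonian is
\begin{equation}
H=\frac{p^2}{2}-\kappa\cos(x-\lambda\sin\tau),\qquad [x,p]=i\hbar . \tag{1}
\end{equation}
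Throughout, $\lambda\ge1$ and
\[
g=\kappa/\hbar,\qquad k=g\sqrt{2\pi/\lambda},\qquad K=\pi\hbar k,\qquad \varphi=\lambda-\pi/4 .
\]
Here $k$ is the effective kick strength and $K$ is the classical stochasticity parameter. The number $\hbar>0$ is fixed and Diophantine: $\|l\hbar\|_{\mathbb Z}\ge c_0l^{-\sigma}$ for some $c_0,\sigma>0$ and all integers $l\ge1$, where $\|\cdot\|_{\mathbb Z}$ is the distance to $\mathbb Z$. Almost every $\hbar$ qualifies, as does every quadratic irrational.

A plane wave of momentum $y$ couples only to the momenta $p_n=y+\hbar n$. Let $N=-i\partial_x$ act on $2\pi$-periodic functions, identified with $\ell^2(\mathbb Z)$ through the basis $e_n=e^{inx}$. The amplitudes $\psi_n(\tau)$ of the momenta $p_n$ obey, up to an overall phase,
\begin{equation}
i\dot\psi=\left[yN+\hbar N^2/2-g\cos(x-\lambda\sin\tau)\right]\psi,\qquad \psi(0)=e_0 . \tag{2}
\end{equation}
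A \textit{cloud} is an incoherent mixture of plane waves whose momenta have a continuous, compactly supported probability density $f(y)$. Its moments are $\langle|p|^s\rangle_\tau=\int f(y)\sum_n|p_n|^s|\psi_n(\tau)|^2dy$.

\medskip
\noindent\textbf{Theorem 1.} \textit{Given any $k_0,Y>0$, there are $C,c,\gamma>0$, depending only on $\hbar,k_0,Y$, with the following property. For all $\lambda\ge1$, $0\le k\le k_0$, and $R\ge1$,}
\begin{equation}
\sup_{\tau\ge0}|\psi_n(\tau)|\le e^{-c|n|}\qquad\text{for all }|n|\ge R , \tag{3}
\end{equation}
\textit{except on a set of $y\in[-Y,Y]$ of measure at most $Ce^{-R^\gamma}$. In particular, every moment $\langle|p|^s\rangle_\tau$, $s>0$, of a cloud is bounded uniformly in $\tau$, $\lambda$, and $k\le k_0$.}

\medskip
\noindent\textbf{Theorem 2.} \textit{Fix $\kappa>0$ and a cloud. Let a bar denote the infinite-time average over $\tau=2\pi j$, $j=0,1,\dots$. As $\lambda\to\infty$,}
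\begin{equation}
\overline{\langle p^2\rangle}-\langle p^2\rangle_0=\pi\kappa\left[B_0|J_0(\lambda)|+B_1|J_1(\lambda)|\right]+o(\lambda^{-1/2}), \tag{4}
\end{equation}
\textit{where}
\[
B_r=\sum_{m\equiv r\ (\mathrm{mod}\ 2)}m\left[f(m-\hbar/2)-f(m+\hbar/2)\right].
\]

\medskip
\noindent\textbf{Theorem 3.} \textit{Let $f>0$ on $[-1,1]$, and let $l\ge1$ be an integer. For almost every $K\in(2\pi l,\sqrt{4\pi^2l^2+16})$ the following holds. If $\lambda\to\infty$ through the zeros of $J_0J_1$ with $K$ fixed, then the classical ensemble with initial distribution $f(p)\,dx\,dp/2\pi$ has $\sup_\tau\langle p^2\rangle_\tau\to\infty$. The corresponding quantum quantity stays bounded.}

\medskip
The proof of Theorem 1 compares Eq.~(2) with kicked rotors, but only locally in momentum and for finite times. No single rotor describes the whole sea, because the timing of the kicks depends on $p$. Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $\lambda$, $k\le k_0$, or $|y|\le Y$.

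\medskip
\textit{Effective kicks.}---Let $U_y(\tau,\tau')$, with $\tau,\tau'\in[0,2\pi]$, be the propagator of Eq.~(2), and write $U=U_y=U_y(2\pi,0)$. With the shift $S=e^{ix}$ one has
\begin{equation}
S^{-m}U_y(\tau,\tau')S^m=e^{-i\omega_m(\tau-\tau')}U_{p_m}(\tau,\tau'),\qquad \omega_m=ym+\hbar m^2/2 . \tag{5}
\end{equation}
The comparison operators are the doubly kicked rotors
\begin{equation}
F=e^{iE}D_3WD_2WD_1,\qquad W=e^{ib\cos x},\qquad D_l=e^{-i(\hbar s_lN^2/2+\theta_lN)}, \tag{6}
\end{equation}
with $0\le b\le2k_0$, $s_l\ge0$, $s_1+s_2+s_3=2\pi$, and arbitrary angles $E,\theta_l$. They satisfy $\|[N,F]\|\le2b$. The translate $S^{-n}FS^n$ is obtained by the substitution
\begin{equation}
\theta\to\theta+\hbar ns,\qquad E\to E-n(\theta_1+\theta_2+\theta_3)-\pi\hbar n^2 . \tag{7}
\end{equation}
Call a momentum $p$ \textit{regular} if $|p|\le\lambda/2$ or $|p|\ge2\lambda$.

\medskip
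\noindent\textbf{Lemma 1.} \textit{There is $\mu\in(0,1]$ such that, if $p_m$ or $p_n$ is regular,}
\begin{equation}
|U_y(\tau,\tau')_{mn}|\le Ce^{-\mu|m-n|}. \tag{8}
\end{equation}
\textit{For each regular $p$ there is an operator $F_p$ of the form (6) such that}
\begin{equation}
\|(U_p-F_p)\phi\|\le Ck\,r^{-1/2}\log(2r)\,\|(1+|N|)\phi\|,\qquad r=\max(\lambda,|p|). \tag{9}
\end{equation}
\textit{For $|p|\le\lambda/2$ it has $s=s_*+O(|p|/\lambda)$, where $s_*=(\pi/2,\pi,\pi/2)$. For $|p|\ge2\lambda$ it has $b=0$ and $s=s_*$.}

\medskip
\noindent\textit{Proof.} Take $y=p$ in Eq.~(2) and set
\[
a(\tau)=g\int_0^\tau e^{i(pt-\lambda\sin t)}dt,\qquad \alpha(\tau,x)=\mathrm{Re}[a(\tau)e^{ix}].
\]
The substitution $\psi=e^{-ip\tau N}e^{i\alpha}\phi$ gives exactly
\begin{equation}
i\dot\phi=\tfrac{\hbar}{2}(N+\partial_x\alpha)^2\phi . \tag{10}
\end{equation}
For $|p|\le\lambda/2$ the integral has two uniformly nondegenerate stationary points, $\tau_1=\arccos(p/\lambda)$ and $\tau_2=2\pi-\tau_1$. Let $a_*$ be the step function that starts at zero and jumps at $\tau_{1,2}$ by
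\begin{equation}
b_{1,2}=b\exp[i(p\tau_{1,2}-\lambda\sin\tau_{1,2}\pm\pi/4)],\qquad b=k(1-p^2/\lambda^2)^{-1/4}. \tag{11}
\end{equation}
Stationary phase, with integration by parts for the endpoint terms, yields $|a-a_*|\le Ck\sum_l(1+\sqrt\lambda|\tau-\tau_l|)^{-1}$. For $|p|\ge2\lambda$ put $a_*=0$; one integration by parts gives $|a|\le Cg/|p|$. In both cases
\begin{equation}
|a|\le Ck,\qquad \int_0^{2\pi}|a-a_*|\,d\tau+|(a-a_*)(2\pi)|\le Ck\,r^{-1/2}\log(2r). \tag{12}
\end{equation}
Replace $a$ by $a_*$ in the substitution and in Eq.~(10). The result is free motion interrupted by the kicks $\exp[i\,\mathrm{Re}(b_le^{ix})]$ at the times $\tau_l$, followed by $e^{-2\pi ipN}$. This defines $F_p$, the phases of the $b_l$ being absorbed in $\theta$. The kicked evolution is bounded in the norm $\|(1+|N|)\phi\|$, so Duhamel's formula for Eq.~(10) and the bounds (12) give (9).

Conjugating Eq.~(2) by $e^{tN}$, $t$ real, gives the crude estimate
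\begin{equation}
\|e^{tN}U_y(\tau,\tau')e^{-tN}\|\le\exp(2\pi g|\sinh t|). \tag{13}
\end{equation}
This ensures that the weighted norms below are finite. The matrix in Eq.~(10) is Hermitian and five-diagonal, with off-diagonal entries at most $C(1+|n|)$. Hence $v=e^{t(\tau)|N|}\phi$, with $0<t\le1$, obeys
\[
\frac{d}{d\tau}\|v\|^2\le(2\dot t+Ct)\langle v,|N|v\rangle+C\|v\|^2 .
\]
Choose $t=e^{-C(\tau-\tau')}$. The operators $e^{\pm i\alpha}$ are uniformly bounded in these weighted norms, so $|U_p(\tau,\tau')_{n0}|\le Ce^{-\mu|n|}$. The same argument works backward in time. Equation (5) and taking adjoints give (8). $\square$

\medskip
If $p_m$ is not regular, then $\lambda\le C(1+|m|)$, so $g\le C(1+|m|)^{1/2}$. Combine (8) with (13) and with $\|[N,U_y(\tau,\tau')]\|\le2\pi g$. For all $m,n$, and for all $\phi$ supported in $[-r,r]$ with $r\ge1$, one obtains
\begin{equation}
|U_y(\tau,\tau')_{mn}|\le Ce^{C\sqrt{|m|}-\mu|m-n|},\qquad \|[N,U_y(\tau,\tau')]\phi\|\le C\sqrt r\,\|\phi\| . \tag{14}
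\end{equation}
Nothing more will be needed about the edges of the sea.

\medskip
\textit{Absence of ballistic motion.}---Take $s=s_*$ in Eq.~(6), and let $F(q)$ be the operator with $\theta$ replaced by $\theta+qs_*$. It has period 4 in $q$, and $\mathbb E$ will denote the mean over one period. The next lemma combines Herman's subharmonicity argument [13] with the strong Szeg\H{o} theorem [14]. The latter says that, for a complex trigonometric polynomial $u=\sum u_ne^{inx}$ with $u_0=0$, the $M\times M$ Toeplitz determinant with symbol $e^u$ tends to $\exp\sum_{n\ge1}nu_nu_{-n}$. For $W$ this limit is $e^{-b^2/4}$.

\medskip
\noindent\textbf{Lemma 2.} \textit{Let $\xi_j=(\mathbb E\|NF(q)^je_0\|^2)^{1/2}$. Then $\xi_j/j\to0$ uniformly in $b$ and $\theta$.}

\medskip
\noindent\textit{Proof.} Call a bounded periodic family of operators covariant if $S^{-1}X(q)S=X(q+\hbar)$. By (7), $F$ is covariant up to a phase. For any family covariant up to a phase, $\mathbb E|X_{mn}|^2$ depends only on $m-n$. Thus the norm $\|X\|_2=(\mathbb E\|Xe_0\|^2)^{1/2}$ satisfies $\|X\|_2=\|X^*\|_2$, and $X\mapsto F^{-1}XF$ is an isometry on covariant families. Now
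\[
X_j:=F^{-j}NF^j-N=\sum_{i=0}^{j-1}F^{-i}X_1F^i,\qquad \|X_1\|\le2b,\qquad \|X_j\|_2=\xi_j .
\]
By the mean ergodic theorem, $X_j/j$ is Cauchy in $\|\cdot\|_2$. Being uniformly bounded, it converges strongly on $L^2(dq;\ell^2)$ to a bounded, self-adjoint, covariant family $V$. It is enough to prove $V=0$. Indeed, $\xi_j$ is subadditive in $j$ and continuous in $(b,\theta)$, so Dini's theorem along $j=2^i$ then gives uniformity.

Suppose $V\ne0$. After reflecting $n\to-n$ if necessary, the spectral projection $\Pi=1(V>2v)$ is nonzero for some $v>0$. By covariance, $\rho=\mathbb E\|\Pi e_0\|^2>0$. The operators $F^{-j}NF^j/j$ converge to $V$ on the common core of vectors with bounded support in $n$. Bounded continuous functions of them therefore converge strongly [15], whence
\[
\mathbb E\|1(N\le vj)F^j\Pi e_0\|^2\to0 .
\]
Put $P=1(N<0)$ and $\phi_m=\Pi e_m$ for $-vj\le m<0$. By covariance, $\mathbb E\|PF^j\phi_m\|^2\to0$ uniformly in these $m$. Also $\mathbb E\|(1-P)\phi_m\|^2=\mathbb E\|1(N\ge|m|)\Pi e_0\|^2$ tends to zero as $m\to-\infty$. Consequently
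\begin{equation}
\sum_m\mathbb E\|P\phi_m\|^2=\rho vj+o(j),\qquad \sum_m\mathbb E\|PF^jP\phi_m\|^2=o(j). \tag{15}
\end{equation}

This much transmission is incompatible with a determinant bound. In the product $F^j$, replace every $W$ by its compression to $[-M,M]$. Let $T_M$ be the compression of the result to $I_M=[-M,-1]$. It is a contraction, and $T_M\to PF^jP$ strongly as $M\to\infty$. The Cauchy--Binet formula writes $\det T_M$ as a sum over sequences of $M$-element sets $I\subset[-M,M]$. The variable $q$ enters only through factors $\exp(-iqs_l\sum_{n\in I}n)$, and $\sum_{n\in I}n$ is minimal only for $I=I_M$. So, up to a unimodular factor, $\det T_M$ is a polynomial in $e^{-i\pi q/2}$ whose constant term has modulus $|\det W_{I_M}|^{2j}$. Here and below a subscript set denotes compression to that set. Jensen's formula and Szeg\H{o}'s theorem give
\[
\limsup_{M\to\infty}\ \mathbb E\,\mathrm{tr}\left[-\log(T_M^*T_M)\right]\le b^2j .
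\]
For $t\in[0,1]$ and $R>0$ one has $-\log t\ge R(1-e^Rt)$. Since $-\log(T_M^*T_M)\ge0$ and $\sum_m|\phi_m\rangle\langle\phi_m|\le1$, it follows that
\[
b^2j\ge R\sum_m\mathbb E\left(\|P\phi_m\|^2-e^R\|PF^jP\phi_m\|^2\right).
\]
Dividing by $j$ and using (15) gives $b^2\ge R\rho v$ for every $R$, which is impossible. $\square$

\medskip
\textit{Decay in finite intervals.}---Let $0<\eta\le1/2$. Call $\Lambda=\pm[L,3L]$, with $L$ an integer, \textit{admissible} if either $|p_m|\le\eta\lambda$ for all $m\in\Lambda$ and $|y|\le Y$, or $|p_m|\ge2\lambda$ for all of them. Write $A=U_\Lambda$ and $G(z)=(1-zA)^{-1}$. When convenient, $A$ is extended by zero to $\ell^2(\mathbb Z)$.

\medskip
\noindent\textbf{Lemma 3.} \textit{There are $\eta,\epsilon,\beta,L_0>0$ with the following property. If $\Lambda$ is admissible, $L\ge L_0$, $|z|=1$, and $\|G(z)\|\le\exp(L^\beta)$, then}
\begin{equation}
|G(z)_{mn}|\le e^{-\epsilon L}\qquad\text{for } m,n\in\Lambda,\ |m-n|\ge L/4 . \tag{16}
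\end{equation}

The guiding idea is the heuristic of Ref.~[16]: a state is localized if it cannot cross $L$ sites in about $L$ periods. The use of Weyl sums to control a determinant in step (iii) parallels Ref.~[10]. The Weyl bound needed is
\begin{equation}
\sup_t\Big|\sum_{n=0}^{w-1}e^{i(tn-\pi j\hbar n^2)}\Big|\le Cj^{\sigma/2}w^{1-1/(2\sigma+2)},\qquad j\ge1 . \tag{17}
\end{equation}
Indeed, van der Corput's inequality and the Diophantine condition bound the squared sum by $C[w^2/h+w(jh)^\sigma]$ for $1\le h\le w$, and one takes $h\simeq w^{1/(\sigma+1)}$.

\medskip
\noindent\textit{Proof.} (i) \textit{Barriers give decay inside the unit disk.} Let $\ell\ge4/\mu$ be an integer, $\epsilon=1/(32\ell)$, $|z|=e^{-\epsilon}$, and $P_n=1(N\ge n)$. Then $\|G\|\le2/\epsilon$. Call $n$ a \textit{barrier} if $\epsilon\|[P_n,G]\|\le\delta$, with $\delta$ to be chosen.

Fix $m_0\in\Lambda$, and put $u=Ge_{m_0}$ and $t_n=\|P_nu\|$. Let $n\ge m_0+2\ell$ be a barrier. Let $\chi(m)$ be 0 for $m\le n-2\ell$, 1 for $m\ge n-\ell$, and linear in between. Then $\chi u=zG[\chi,A]u$, so
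\[
P_nu=z\left([P_n,G]+GP_n\right)[\chi,A]u .
\]
With the weight $\varpi(m)=\min(1,e^{-2(n-m)/\ell})$, the bound (8) and Schur's test give
\[
\|[\chi,A]\varpi^{-1}\|\le C/\ell,\qquad \|P_n[\chi,A]\varpi^{-1}\|\le Ce^{-\mu\ell/4}.
\]
Summing over blocks of length $\ell$ gives $\|\varpi u\|\le C\sup_{m\le n}e^{-(n-m)/\ell}t_m$. Hence
\begin{equation}
t_n\le C_1\left(\delta+\ell e^{-\mu\ell/4}\right)\sup_{m\le n}e^{-(n-m)/\ell}t_m , \tag{18}
\end{equation}
where $C_1$ does not depend on $\delta$, $\ell$, or $\eta$. Fix $\delta=1/(4C_1)$. For large $\ell$ the prefactor is at most $1/2$, so the term $m=n$ can be dropped. Since $t_n$ is nonincreasing, induction on $n$ yields
\begin{equation}
t_n\le(2/\epsilon)\,e^{-\nu(n)/\ell}, \tag{19}
\end{equation}
where $\nu(n)$ is the number of barriers in $[m_0+2\ell,n]$. The same argument applies to the left of $m_0$.

(ii) \textit{Half of the sites are barriers.} For a contraction $X$ put
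\[
\Gamma(X)=\epsilon\Big\|\sum_{j\ge1}e^{-\epsilon j}[P_0,X^j]\Big\| .
\]
On contractions obeying a common bound $|X_{mn}|\le Ce^{-\mu|m-n|}$, the function $\Gamma$ is continuous under entrywise convergence. This is because each $[P_0,X^j]$ converges in Hilbert--Schmidt norm, by dominated convergence.

For $s=s_*$, covariance gives $\mathbb E\|[P_0,F^j]\|_{\rm HS}^2=\mathbb E\sum_n|n||(F^j)_{n0}|^2\le\xi_j$. By Parseval's identity in $E$, the mean of $\Gamma(F)^2$ over $(q,E)$ is at most $\epsilon^2\sum_je^{-2\epsilon j}\xi_j$. By Lemma 2 one can now fix $\ell$ so large that the mean of $\Gamma(F)$ is below $\delta/4$ for all $b,\theta$.

The translations (7) equidistribute $(q,E)$ on its torus, uniformly in the parameters, by (17) and the irrationality of $\hbar$. Also $\Gamma(F)$ is uniformly continuous on the compact parameter set. So there is an integer $w_0$ such that
\begin{equation}
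\frac1{w_0}\sum_{n=0}^{w_0-1}\Gamma(S^{-n}FS^n)\le\delta/3\qquad\text{for every $F$ with } s=s_* . \tag{20}
\end{equation}
For $\eta$ small and $r_0$ large, the same average is below $\delta/2$ when $F$ is replaced by $e^{i\arg z}S^{-m}AS^m$, for any $m\in\Lambda$ at distance at least $r_0$ from its ends. Otherwise take counterexamples with $\eta\to0$ and $r_0\to\infty$. Then $L\to\infty$ and $|p_m|\to\infty$. By (5) and Lemma 1, a subsequence converges entrywise to some $F$ with $s=s_*$, contradicting (20).

Fix such $\eta$ and $r_0$. At least half of the sites in each window $[m,m+w_0)$ are then barriers, so $\nu(n)\ge(n-m_0)/2-C$ for $n\in\Lambda$. Equation (19) becomes
\begin{equation}
|G(z)_{mn}|\le Ce^{-16\epsilon|m-n|},\qquad |z|=e^{-\epsilon}. \tag{21}
\end{equation}

(iii) \textit{The determinant is subexponential.} Let $F$ be any operator (6). As a function of $\theta\in\mathbb T^3$, the entry $(F^j)_{00}$ has derivatives up to second order bounded by $Cj^4$. Indeed, each derivative inserts $N$ in one of $j$ places, and $\|[N,W]\|\le b$. Its Fourier coefficients therefore have absolute sum at most $Cj^4$. Equations (7) and (17) then give $|\sum_{n=0}^{w-1}(F^j)_{nn}|\le Cj^Cw^{1-c}$.

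Take $w=\lfloor L^{1/6}\rfloor$. Apart from $O(w)$ sites, divide $\Lambda$ into windows $[m,m+w)$ at distance at least $w$ from $\Lambda^c$. For each window let $F$ be the translate of $F_{p_m}$ that approximates $U$ according to (5) and (9). One has
\[
\|(A-F)\phi\|\le\|(U-F)\phi\|+\|1_{\Lambda^c}\phi\|+\|1_{\Lambda^c}F\phi\| .
\]
Apply this to $\phi=F^ie_n$, with $n$ in the window and $i<j$. Since $\|(N-n)\phi\|\le Cj$, the right side is at most $CL^{-1/3}(w+j)+Cj/w\le Cj/w$. Telescoping gives $|(A^j-F^j)_{nn}|\le Cj^2/w$. Summing over the windows,
\[
|\mathrm{tr}A^j|\le Cj^CL^{1-c}\qquad\text{for all } j\ge1 .
\]
Choose $\beta$ so small that $\sum_j\rho^j|\mathrm{tr}A^j|=o(L)$ for $\rho=1-L^{-4\beta}$. Then $Q(z)=\det(1-zA)$ satisfies $\log|Q(z)|=o(L)$ uniformly for $|z|\le\rho$.

Now let $|z|=1$ and $\|G(z)\|\le\exp(L^\beta)$. The eigenvalues $\zeta_i$ of $zA$ on $\ell^2(\Lambda)$ lie in the closed unit disk and obey $|1-\zeta_i|\ge\exp(-L^\beta)$. With $\rho'=1-L^{-2\beta}$,
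\[
\sum_i\frac{1-|\rho'\zeta_i|^2}{|1-\rho'\zeta_i|^2}=2L+1+2\,\mathrm{Re}\sum_{j\ge1}(\rho'z)^j\,\mathrm{tr}A^j\le3L .
\]
Each eigenvalue with $|1-\zeta_i|\le L^{-2\beta}$ contributes at least $L^{2\beta}/4$, so there are at most $12L^{1-2\beta}$ of them. Therefore
\[
\log\left|\frac{Q(\rho z)}{Q(z)}\right|\le\sum_i\log\left(1+\frac{L^{-4\beta}}{|1-\zeta_i|}\right)\le3L^{1-2\beta}+12L^{1-2\beta}(1+L^\beta),
\]
and $|Q(z)|\ge e^{-o(L)}$.

(iv) \textit{Passage to the unit circle.} By Cramer's rule, $Q(z)G(z)_{mn}$ is a polynomial of degree at most $2L$. For $|m-n|\ge L/4$, Eq.~(21) bounds it by $e^{-4\epsilon L+o(L)}$ on $|z|=e^{-\epsilon}$. The maximum of such a polynomial grows by a factor of at most $e^{2\epsilon L}$ from that circle to the unit circle. Dividing by $Q(z)$ proves (16). $\square$

\medskip
\textit{Localization for all times.}---Theorem 1 now follows by excluding double resonances, a scheme familiar from random operators [17]. The only parameter varied here is $y$. Let $n$ be large and positive; negative $n$ is treated in the same way.

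For large $L$, both intervals $\pm[L,3L]$ are admissible unless $\eta\lambda/(4\hbar)<L<4\lambda/\hbar$. The endpoints of this range have a fixed ratio. One can therefore choose $L_1,L_2,L_3\in[cn,Cn]$ outside it, independently of $y$, with $4L_1\le L_2$ and $3L_2\le n\le L_3$. Put
\[
I=[-3L_1,3L_1],\qquad I'=[L_2,3L_3],\qquad \delta_n=\exp(-n^{\beta/2}).
\]
For $|z|=1$, call an interval \textit{resonant at} $z$ if it supports a unit vector $\phi$ with $\|(1-zU)\phi\|\le\delta_n$. Call $y$ \textit{bad for} $n$ if $I$ and $I'$ are resonant at a common $z$. The first claim is that
\begin{equation}
\mathrm{meas}\{|y|\le Y:\ y\text{ is bad for }n\}\le Cn^{10}\delta_n . \tag{22}
\end{equation}

Consider the matrix $Z(y)=\overline{U_I}\otimes U_{I'}$, of dimension $d\le Cn^2$; the bar here is complex conjugation. At a bad $y$, form $\Phi=\bar\phi\otimes\phi'$ from the two resonant vectors. Since $Z$ is a compression of the unitary $\overline U\otimes U$, both $\|(Z-1)\Phi\|$ and $\|(Z^*-1)\Phi\|$ are at most $2\delta_n$. Duhamel's formula reads
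\[
\partial_yU=-iU\int_0^{2\pi}U_y(0,\tau)NU_y(\tau,0)\,d\tau .
\]
Together with its derivative and (14), it gives $\|Z''\|\le Cn^2$ and
\[
|\langle\Phi,Z'\Phi\rangle|\ge2\pi\left(\langle\phi',N\phi'\rangle-\langle\phi,N\phi\rangle\right)-C\sqrt n\ge2 .
\]
Suppose that an interval of length $n^{-5}$ contains bad points $y_0,\dots,y_d$ with mutual distances at least $n^3\delta_n$. Their vectors satisfy $|\langle\Phi_i,[Z(y_j)-Z(y_i)]\Phi_j\rangle|\le4\delta_n$. By Taylor's formula, the matrix $\langle\Phi_i,Z'(y_0)\Phi_j\rangle$ has off-diagonal entries $O(n^{-3})$ and diagonal entries of modulus at least 1. It is strictly diagonally dominant, so it has rank $d+1$, which is impossible. The bad points in each such interval are thus covered by $d$ intervals of length $2n^3\delta_n$. This proves (22).

Next, suppose that $I'$ is not resonant at $z$. Because $\|(1-zU)\phi\|^2=2\,\mathrm{Re}\langle\phi,(1-zU)\phi\rangle$, every interval $\Lambda\subset I'$ satisfies
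\[
\|(1-zU_\Lambda)^{-1}\|\le2\delta_n^{-2}\le\exp(L_1^\beta).
\]
Let $\Psi$ solve $zU\Psi=\Psi$ with $|\Psi_m|\le1+|m|$. Then
\begin{equation}
1_\Lambda\Psi=z(1-zU_\Lambda)^{-1}\,1_\Lambda U1_{\Lambda^c}\Psi . \tag{23}
\end{equation}
First take $\Lambda=[L_i,3L_i]$ with $i=2,3$. By (8), the source $1_\Lambda U1_{\Lambda^c}\Psi$ has entries $O(n)$, and they are exponentially small in $n$ at distance at least $L_i/4$ from the ends. Lemma 3 then gives $|\Psi_m|\le e^{-cn}$ for $|m-2L_i|\le L_i/2$. Now take $\Lambda=[2L_2,2L_3]$, which contains $n$ and may include the edge of the sea. By the bound just obtained and by (14), its entire source is exponentially small. Hence $|\Psi_n|\le e^{-cn}$. If instead $I$ is not resonant, the same argument with $\pm[L_1,3L_1]$ and $[-2L_1,2L_1]$ gives $|\Psi_0|\le e^{-cn}$.

Let $\nu_{mm'}$ be the matrix elements of the spectral measure of $U^{-1}$. Put $\nu=\sum_m(1+|m|)^{-2}\nu_{mm}$, which has mass less than 3, and $M_{mm'}=d\nu_{mm'}/d\nu$. For $\nu$-almost every $z$ the matrix $M(z)$ is positive semidefinite, obeys $|M_{mm'}|\le(1+|m|)(1+|m'|)$, and has columns solving $zU\Psi=\Psi$. If $y$ is not bad for $n$, the preceding paragraph applies either to column 0 at site $n$, or to column $n$, divided by $1+n$, at site 0. In both cases $|M_{n0}|=|M_{0n}|\le e^{-cn}$. Thus
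\[
\sup_j|(U^j)_{n0}|\le\int|M_{n0}|\,d\nu\le3e^{-cn}.
\]
For large $R$, remove all $y$ that are bad for some $|n|\ge R/2$. By (22) they have measure at most $Ce^{-R^\gamma}$ with $\gamma=\beta/3$. At intermediate times, write $\psi_n(2\pi j+\tau)=\sum_mU_y(\tau,0)_{nm}(U^j)_{m0}$. Use the last estimate for $|m|\ge|n|/2$ and (14) for the other $m$. This proves (3) for large $R$, and small $R$ is covered by enlarging $C$. Finally, (3) implies $\int_{-Y}^Y\sup_\tau|\psi_n|^2dy\le Ce^{-|n|^\gamma}$, which bounds all the moments. $\square$

\medskip
\textit{Waveform of the oscillations.}---Now fix $\kappa$, so that $k\propto\lambda^{-1/2}\to0$; constants may depend on $\kappa$ and $f$. The potential in Eq.~(1) is a sum of waves with integer velocities $m$ and depths $\kappa J_m(\lambda)$ [4,5], each of which causes Bragg transitions. To prove Theorem 2 one must show that nothing else contributes at order $k$, even after infinite time. The time averages below exist by Wiener's theorem, and Theorem 1 allows them to be interchanged with the sum over $n$ and the integral over $y$.

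Write $\psi(j)=U^je_0$ and $R=(\log k^{-1})^{2/\gamma}$. Let $\mathcal L$ stand for any fixed power of $\log k^{-1}$. The left side of Eq.~(4) equals
\begin{equation}
\sum_{n\ne0}\int f(y)\,(p_n^2-y^2)\,\overline{|\psi_n|^2}\,dy . \tag{24}
\end{equation}
By Theorem 1, the terms with $|n|>R$ contribute $O(k^2)$. Moreover, $\sup_j\|1_{|N|>R}\psi(j)\|\le k^2$ outside a set of $y$ of measure $O(k^2)$. That set can be discarded from the remaining terms.

Put $d_n=e^{-2\pi i\omega_n}$ and $\Delta_n=\|\omega_n\|_{\mathbb Z}$. Expanding the kicks in Lemma 1 gives, for $|n|\le R+1$,
\begin{equation}
Ue_n=d_ne_n+\sum_\pm U_{n\pm1,n}e_{n\pm1}+O(k^2\mathcal L),\qquad U_{n\pm1,n}=O(k). \tag{25}
\end{equation}
Adding the first-order amplitudes of the two kicks (11) gives
\begin{equation}
|U_{\pm1,0}|=k\left|\cos\left[\varphi+\tfrac\pi2(y\pm\hbar/2)\right]\right|+O(k^2\mathcal L). \tag{26}
\end{equation}

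Two observations control all times. First, suppose that $\|\phi\|,\|\phi'\|\le2$, $|d|=|d'|=1$, and $\|(U-d)\phi\|,\|(U-d')\phi'\|\le\varepsilon$. Evaluating $\langle\phi',U^{j+1}\phi\rangle$ in two ways gives
\begin{equation}
|d-d'|\,|\langle\phi',U^j\phi\rangle|\le4\varepsilon\qquad\text{for all } j. \tag{27}
\end{equation}
In particular $|\psi_n(j)|\le Ck/\Delta_n$. Since $\{|y|\le Y:\Delta_n\le t\}$ has measure at most $Ct$, the region $\Delta_n>k^{0.9}$ contributes $O(k^{1.1})$ to $\int\overline{|\psi_n|^2}dy$. Second, one has $2(n'\omega_n-n\omega_{n'})=\hbar nn'(n-n')$. For $1\le|n|\le R$, the Diophantine condition therefore implies
\begin{equation}
\Delta_n\le k^{0.9}\quad\Longrightarrow\quad\Delta_{n'}\ge1/\mathcal L\quad\text{for all } n'\ne0,n\text{ with }|n'|\le R+1 . \tag{28}
\end{equation}

Consider $2\le|n|\le R$ with $\Delta_n\le k^{0.9}$. For $l=0$ and $l=n$ define
\[
\phi_l=e_l+\sum_\pm\frac{U_{l\pm1,l}}{d_l-d_{l\pm1}}\,e_{l\pm1}.
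\]
By (25) and (28), $\phi_l=e_l+O(k\mathcal L)$ and $(U-d_l)\phi_l=O(k^2\mathcal L)$. Then (27) gives $|\psi_n(j)|\le k\mathcal L+\min(1,k^2\mathcal L/\Delta_n)$. The square of this bound integrates to $O(k^2\mathcal L)$. Hence all terms of (24) with $|n|\ge2$ add up to $O(k^{1.1}\mathcal L)=o(k)$.

For $n=1$ there remain the windows where $\Delta=y+\hbar/2-m$ satisfies $|\Delta|\le k^{0.9}$ for an integer $m$. Let $\Pi$ project onto the span of $e_0,e_1$, and put $v(j)=\Pi\psi(j)$. By (27), (28), and the tail bound, $\|\psi(j)-v(j)\|\le k\mathcal L$ for all $j$. The off-diagonal blocks of $U$ relative to $\Pi$ are $O(k)$, so $\Pi U\Pi$ is unitary up to $O(k^2)$. Equations (25) and (26) give
\[
e^{i\pi\Delta}\Pi U\Pi=1-2\pi ih+O(k^{1.8}),
\]
where $h$ is a Hermitian $2\times2$ matrix with
\[
h_{11}=-h_{00}=\Delta/2,\qquad |h_{10}|=\Omega/2,\qquad \Omega=(k/\pi)|\cos(\varphi+m\pi/2)| .
\]
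Let $\varrho$ be the time average of $vv^*$, so that $\mathrm{tr}\varrho=1+O(k^{1.8})$. The recursion $v(j+1)=\Pi U\Pi v(j)+O(k^2\mathcal L)$ gives $[h,\varrho]=O(k^{1.8})$. The quantity $\langle\psi(j),(e^{i\pi\Delta}U-1)\psi(j)\rangle$ is exactly conserved and equals $-2\pi i\langle v,hv\rangle+O(k^{1.8})$. Hence $\mathrm{tr}(h\varrho)=h_{00}+O(k^{1.8})$. In the Pauli basis, these three relations force
\[
\varrho=\frac12+\frac{2h_{00}\,h}{\Omega^2+\Delta^2}+O(k^{1.8}/|\Delta|).
\]
It follows that
\[
\overline{|\psi_1|^2}=\frac{\Omega^2}{2(\Omega^2+\Delta^2)}+O\left(\min(1,k^{1.8}/|\Delta|)\right).
\]
The integral over the window is $\pi\Omega/2+o(k)$. The asymptotic formula $J_m(\lambda)=\sqrt{2/(\pi\lambda)}\cos(\varphi-m\pi/2)+O(\lambda^{-3/2})$ shows that $\Omega=g|J_r(\lambda)|+o(k)$, where $r\in\{0,1\}$ is the parity of $m$. On the window, $f(y)(p_1^2-y^2)=2m\hbar f(m-\hbar/2)+o(1)$. Its contribution to (24) is therefore $\pi\kappa m f(m-\hbar/2)|J_r(\lambda)|+o(k)$. In the same way, $n=-1$ contributes $-\pi\kappa m f(m+\hbar/2)|J_r(\lambda)|+o(k)$. Only finitely many $m$ occur, and their sum is Eq.~(4). $\square$

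\medskip
\textit{Classical motion at the Bessel zeros.}---Let $a(\tau)$ be the integral in the proof of Lemma 1 taken at zero momentum, and put $\tilde p=p+\hbar\,\mathrm{Im}(ae^{ix})$. Hamilton's equations become
\[
\dot x=\tilde p-\hbar\,\mathrm{Im}(ae^{ix}),\qquad \dot{\tilde p}=\hbar\,\mathrm{Re}(ae^{ix})\,\dot x .
\]
Let $\lambda\to\infty$ at fixed $K$. By (12) and Gronwall's inequality, $a$ may be replaced by $a_*$ over any fixed number of periods, with an error that vanishes uniformly on compact sets of initial data. The resulting motion is free flight with kicks at $\tau=\pi/2+j\pi$. Kick $j$ changes $p$ by $-\hbar k\sin\vartheta_j$, where $\vartheta_j=x-(-1)^j\varphi$.

Any sequence of zeros of $J_0J_1$ tending to infinity has a subsequence along which $\varphi$ converges modulo $2\pi$ to a multiple of $\pi/2$. Let $u_*\in\{0,\pi\}$ be the limit of $2\varphi$ modulo $2\pi$, and let $u_j=\pi p+u_*$ just before kick $j$. The limiting dynamics is the standard map
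\begin{equation}
u_{j+1}=u_j-K\sin\vartheta_j,\qquad \vartheta_{j+1}=\vartheta_j+u_{j+1}\pmod{2\pi}. \tag{29}
\end{equation}
Its parameter agrees asymptotically with that of Ref.~[7] at the zeros of $J_1$. At the zeros of $J_0$ it is $K\simeq\pi^2\kappa|J_1|$, twice the value given there.

Consider the accelerator mode [18] at $u=0$, $K\sin\vartheta=-2\pi l$, $\cos\vartheta>0$. It is a fixed point of (29) on the torus, with trace $2-\sqrt{K^2-4\pi^2l^2}$. It is thus elliptic on the interval of Theorem 3, and its rotation number is Diophantine for almost every $K$ there. An elliptic fixed point of a smooth area-preserving planar map with Diophantine rotation number is Lyapunov stable [19]. Hence all orbits starting in some neighborhood of it satisfy $u_j=2\pi lj+O(1)$. This neighborhood has positive probability, since it lies at $p=0$ or $p=-1$ and free flight preserves the initial distribution.

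It follows that $\liminf_{\lambda\to\infty}\langle p^2\rangle_{2\pi j}\ge cj^2$ for every large $j$. This proves the classical assertion of Theorem 3. The quantum assertion is Theorem 1 with $k_0=K/(\pi\hbar)$. $\square$

\medskip
\textit{Conclusion.}---The phase-modulated standing wave localizes atoms on a momentum scale that stays bounded as the chaotic sea widens, whatever the fixed value of $K$. Confinement by the edges of the sea cannot produce such a bound, and Theorem 3 shows that the bound can fail classically. The Bessel zeros do not by themselves destroy DL.

The zeros do govern the oscillations at fixed $\kappa$. For an even $f$ that decreases with $|y|$ one has $B_0,B_1\ge0$. When both are positive, the waveform in Eq.~(4) is proportional to $\lambda^{-1/2}(B_0|\cos\varphi|+B_1|\sin\varphi|)$. It has two families of cusped, nonzero minima, at the zeros of $J_0$ and of $J_1$, and maxima at $|\tan\varphi|=B_1/B_0$. This confirms the positions of the two kinds of minima identified in Ref.~[7]. The layer width used there cannot give the size of the effect, since it vanishes at the zeros of $J_0$ and decays faster than any power of $\lambda$.

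Two limitations remain. The rate $c$ in Theorem 1 comes from a compactness argument, so the law $1/c\propto k^2$ suggested by Ref.~[3] is not established. Theorem 2 is asymptotic and concerns a regime in which $K\to0$, so it gives no numerical error bound at the moderate amplitudes used in the experiments [4].

\begin{thebibliography}{99}
\bibitem{r1} G. Casati, B. V. Chirikov, F. M. Izrailev, and J. Ford, Lect. Notes Phys. \textbf{93}, 334 (1979).
\bibitem{r2} S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. \textbf{49}, 509 (1982).
\bibitem{r3} R. Graham, M. Schlautmann, and P. Zoller, Phys. Rev. A \textbf{45}, R19 (1992).
\bibitem{r4} F. L. Moore \textit{et al.}, Phys. Rev. Lett. \textbf{73}, 2974 (1994); J. C. Robinson \textit{et al.}, Phys. Rev. Lett. \textbf{74}, 3963 (1995).
\bibitem{r5} P. J. Bardroff \textit{et al.}, Phys. Rev. Lett. \textbf{74}, 3959 (1995).
\bibitem{r6} M. Latka and B. J. West, Phys. Rev. Lett. \textbf{75}, 4202 (1995); M. G. Raizen, B. Sundaram, and Q. Niu, Phys. Rev. Lett. \textbf{78}, 1194 (1997).
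\bibitem{r7} R. Chac\'on, \textit{Homoclinic signatures of dynamical localization}, arXiv:nlin/0602027; EPL \textbf{77}, 30001 (2007). Comparisons refer to the arXiv text.
\bibitem{r8} F. Revuelta, R. Chac\'on, and F. Borondo, \textit{Finite-time effects in periodically kicked systems}, arXiv:2609.11568.
\bibitem{r9} J. Bourgain, Ann. of Math. \textbf{156}, 249 (2002); see also S. Jitomirskaya, arXiv:math-ph/0304044, Sec.~8.
\bibitem{r10} Y. Shi and L. Wen, \textit{All coupling Anderson localization in the quantum kicked rotor model}, arXiv:2611.18320.
\bibitem{r11} W. Jian, Y. Shi, and D. Yan, \textit{All coupling localization for quadratic skew-shift Schr\"odinger operators}, arXiv:2612.36474.
\bibitem{r12} W.-M. Wang, arXiv:0805.3771 and arXiv:0805.3767.
\bibitem{r13} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{r14} A. B\"ottcher and B. Silbermann, \textit{Introduction to Large Truncated Toeplitz Matrices} (Springer, New York, 1999), Chap.~5.
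\bibitem{r15} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics}, Vol.~I (Academic, New York, 1980), Theorems VIII.20 and VIII.25.
\bibitem{r16} B. V. Chirikov, F. M. Izrailev, and D. L. Shepelyansky, Sov. Sci. Rev. C \textbf{2}, 209 (1981).
\bibitem{r17} H. von Dreifus and A. Klein, Commun. Math. Phys. \textbf{124}, 285 (1989); F. Germinet and A. Klein, Commun. Math. Phys. \textbf{222}, 415 (2001).
\bibitem{r18} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{r19} B. Fayad and R. Krikorian, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 193 (2009).
\end{thebibliography}

\end{document}
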